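\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\B{{\mathbb B}}
\def\one{\mathbf 1}
\def\cE{\mathcal E}
\def\cC{\mathcal C}
\def\cU{\mathcal U}
\def\cN{\mathcal N}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ind}{ind}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Validity and Exact Error Exponent of the Euler Characteristic Approximation for Multivariate Gaussian Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth $\R^d$-valued Gaussian random field. We study the probability that all its coordinates exceed a high level $u$, at a common point or at separate points, and more generally the probability that $X$ hits a dilated set $uK$. We show that this probability differs from the mean Euler characteristic of the excursion set by at most $\exp(-I_2u^2/2+o(u^2))$, where $I_2$ is the value of a variational problem. It follows that the Worsley--Friston formula for conjunctions and the Gaussian kinematic formula have exponentially small relative error in every dimension. The same holds for the joint tail of the maxima of $d$ correlated non-stationary fields, under nondegeneracy conditions. For conjunctions of stationary fields with separable, monotone covariance we find the exact exponent of the error. We also give a necessary and sufficient condition for exponential accuracy under non-separable dependence, and an example in which it fails.
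\end{abstract}

\section{Introduction}

Let $f$ be a real-valued Gaussian random field on a compact set $A$. Two kinds of approximation to $\P(\max_A f\ge u)$ are in common use. The double sum method of \cite{Pick} and \cite{Pit} needs no differentiability and gives the leading term as $u\to\infty$. When $f$ is smooth, one can instead compute the mean Euler characteristic of the set $\{f\ge u\}$; see \cite{AT}. For fields of constant variance, \cite{TTA} proved that this approximation has exponentially small relative error, and bounded the exponent in terms of a critical variance. Related theorems are given by \cite{Pit}, \cite{TK}, \cite{AW} and, for general variance functions, \cite{Cheng}. The exact size of the error is known for stationary processes on an interval; see \cite{ABW}.

For a vector-valued field $X=(X_1,\dots,X_d)$ the picture is much less complete. \cite{ZX} found the leading term of
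\begin{equation}\label{maxima}
\P\Big(\max_{t\in A_i}X_i(t)\ge u,\ i=1,\dots,d\Big)
\end{equation}
for $d=2$ and non-smooth locally stationary fields, and asked about $d\ge3$ and about non-stationary fields. \cite{CX} justified the Euler characteristic approximation to \eqref{maxima} for a class of smooth bivariate fields. The simultaneous version of \eqref{maxima} is the conjunction probability
\begin{equation}\label{conj}
\P\Big(\max_{t\in A}\min_{1\le i\le d}X_i(t)\ge u\Big).
\end{equation}
\cite{WF} proposed to approximate it by the mean Euler characteristic, and \cite{Pham} confirmed this, with exponentially small error, for independent processes on an interval. In higher dimensions, \cite{AP} obtained the leading term for independent copies of a stationary field. To our knowledge the remaining terms of the formula have not been justified. Leading terms for dependent coordinates are given by \cite{DHW} and \cite{IK}.

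The question is also of practical interest, since the formula of Worsley and Friston is used to set significance thresholds in brain imaging. It is a special case of the Gaussian kinematic formula of \cite{Taylor}, which computes the mean Euler characteristic of $X^{-1}(K)$ for a large class of sets $K\subset\R^d$. That formula is known to approximate the probability of hitting $K$ when the event can be rewritten in terms of the supremum of one scalar Gaussian field, as for $\chi^2$ fields (see \cite{TW}). A minimum of Gaussian fields cannot be rewritten in this way.

We treat these problems together. For $a=1,\dots,m$, let $A_a$ be a compact smooth manifold with corners, of positive dimension. Rectangles, balls and spheres are examples. Let $X^{(a)}$ be an $\R^{d_a}$-valued field on $A_a$, and suppose that $X=(X^{(1)},\dots,X^{(m)})$ is centered Gaussian. The following assumptions are in force throughout.
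\begin{itemize}
\item[i)] The sample functions of $X$ are of class $C^3$.
\item[ii)] For every $(t_1,\dots,t_m)$, the Gaussian vector formed by all coordinates of $X^{(1)}(t_1),\dots,X^{(m)}(t_m)$ and their first partial derivatives is nondegenerate.
\item[iii)] Each target set $K_a\subset\R^{d_a}$ is nonempty and has the form $\{x:P_j(x)\ge1\text{ for all }j\}$, where the $P_j$ are finitely many homogeneous polynomials of positive degree. At each $x\in K_a$, the gradients of those $P_j$ with $P_j(x)=1$ are linearly independent.
\end{itemize}
The excursion set and the excursion probability are
\begin{equation}\label{Eu}
\cE_u=\prod_{a=1}^m\big\{t\in A_a:X^{(a)}(t)\in uK_a\big\},\qquad p(u)=\P(\cE_u\ne\emptyset).
\end{equation}
The choice $m=d$, $K_a=[1,\infty)$ gives \eqref{maxima}, and $m=1$, $K=[1,\infty)^d$ gives \eqref{conj}. Products of Gaussian fields, indefinite quadratic forms and conjunctions of $\chi^2$ fields are also covered.

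Our main results are Theorem \ref{T1}, which identifies the exponent that governs the error, and Theorems \ref{T2}--\ref{T4}, which apply it. The idea that the error comes from critical points other than the global maximum is due to \cite{TTA}. They estimate these points by a regression that is specific to scalar fields of constant variance. We replace it by a large deviation bound for the number of critical points. The problem then becomes one of stability for deterministic paths, and the relevant condition is the strong second-order condition of nonlinear programming (\cite{Kojima}, \cite{Robinson}).

Several questions remain open. The results do not apply to non-differentiable fields, or to $t$ and $F$ fields, whose target sets are not of the form $uK$. We prove a matching lower bound only for $m=1$. Even then, apart from the cases identified in Section \ref{S2}, it concerns the mean absolute error, and we do not exclude cancellation in the signed error.

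Section \ref{S2} contains the theorems, a discussion and an application to Mat\'ern fields. Section \ref{S3} states the key lemmas and derives the theorems from them. The lemmas are proved in Section \ref{S4}.

We use the following notation. The field $X$ is a random element of the Banach space $\B=\prod_aC^2(A_a,\R^{d_a})$. Its reproducing kernel Hilbert space is $H$, with norm $\|\cdot\|$. The Euler characteristic is $\chi$, and $\partial_e$ is the derivative in direction $e$. Inequalities between vectors are componentwise, and $\one=(1,\dots,1)^T$. When a single block is considered we drop the index $a$.

\section{Main Results and Discussions}\label{S2}

We first define critical points. Fix a block, and put $\Phi_j=P_j^{1/\deg P_j}$ on the open cone where all the $P_j$ are positive. For $h\in C^2(A,\R^d)$, let
\[
\varphi_j=\Phi_j\circ h,\qquad \varphi=\min_j\varphi_j
\]
wherever these are defined. For $v>0$ we have $h(t)\in vK$ if and only if $\varphi(t)\ge v$. We call $\varphi(t)$ the \emph{level} of $t$. For a conjunction, $\varphi_j$ is simply the $j$th coordinate of $h$.

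Near $t$, choose coordinates $y$ in which $A$ is given by $y_1\ge0,\dots,y_l\ge0$, with $l\geq0$. The constraint $j$ is \emph{active} at $t$ if $\varphi_j(t)=\varphi(t)$, and the constraint $p\le l$ is active if $y_p(t)=0$. We say that $t$ is \emph{critical} if there are numbers $w_j\ge0$ and $b_p\ge0$, vanishing for inactive constraints, such that $\sum_jw_j=1$ and
\begin{equation}\label{KKT}
\nabla L(t)=0,\qquad\text{where }L=\sum_jw_j\varphi_j+\sum_pb_py_p .
\end{equation}
The pair $(w,b)$ is a \emph{multiplier}. Every local maximum of $\varphi$ is critical. A critical point is \emph{unstable} if, for some multiplier and some $e\ne0$,
\begin{equation}\label{unst}
\partial_e\varphi_j(t)=0\ \text{ if }w_j>0,\qquad \partial_ey_p(t)=0\ \text{ if }b_p>0,\qquad \partial_e^2L(t)\ge0 .
\end{equation}
These notions do not depend on the coordinates.

Let $\cC$ be the set of $h\in\B$ such that $h^{(a)}$ takes a value in $K_a$ for every $a$. Let $\cU$ be the set of $h\in\cC$ such that some $h^{(a)}$ has two critical points of level at least $1$, or an unstable critical point of level at least $1$. Define
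\begin{equation}\label{I12}
I_1=\inf_{h\in\cC\cap H}\|h\|^2,\qquad I_2=\inf_{h\in\cU\cap H}\|h\|^2 .
\end{equation}
The first infimum is positive, finite and attained. We call its minimizers \emph{dominating paths}. Finally, put
\[
D_u=\chi(\cE_u)-1_{\{\cE_u\ne\emptyset\}},\qquad\text{so that}\quad \E\chi(\cE_u)-p(u)=\E D_u .
\]

\begin{theorem}\label{T1}
{\rm(a)} We have $p(u)=\exp(-I_1u^2/2+o(u^2))$ and
\begin{equation}\label{upper}
\limsup_{u\to\infty}\frac2{u^2}\log\E|D_u|\le-I_2 .
\end{equation}
Moreover, $I_2>I_1$ if and only if no dominating path belongs to $\cU$. In that case, for every $c<(I_2-I_1)/2$,
\begin{equation}\label{valid}
p(u)=\E\chi(\cE_u)\,\big(1+O(e^{-cu^2})\big),\quad\text{as }u\to\infty .
\end{equation}
{\rm(b)} If $m=1$ and $H$ is dense in $\B$, then the limit in \eqref{upper} exists and equals $-I_2$.
\end{theorem}

Our first application is to the setting of the Gaussian kinematic formula. Let $f$ be a centered scalar Gaussian field on $A$ whose covariance $r$ satisfies
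\begin{equation}\label{r}
r(t,t)=1,\qquad |r(s,t)|<1\quad\text{for }s\ne t .
\end{equation}

\begin{theorem}\label{T2}
Let $m=1$, and let the coordinates of $X$ be independent copies of $f$. Then $I_2>I_1$ for every $K$ satisfying Assumption iii). Hence \eqref{valid} holds for some $c>0$.
\end{theorem}

For conjunctions we can say more. Let $\|\cdot\|_r$ be the reproducing kernel norm of $f$. For a scalar function $g$, take $K=[1,\infty)$ in the definitions above. Call $(g,t)$ \emph{admissible} if $g(t)=1$, the point $t$ is critical for $g$, and either $t$ is unstable or $g(s)\ge1$ for some $s\ne t$. Define $\sigma_c$ by
\begin{equation}\label{sigmac}
1+\sigma_c^{-2}=\inf\big\{\|g\|_r^2:(g,t)\text{ is admissible for some }t\big\}.
\end{equation}
This is a variational form of the critical variance of \cite{TTA}.

\begin{theorem}\label{T3}
Let $m=1$, $K=[1,\infty)^d$ and $\E[X_i(s)X_j(t)]=\Sigma_{ij}r(s,t)$, where $\Sigma$ is a nonsingular correlation matrix and $r$ satisfies \eqref{r}. Put $q=\min_{x\ge\one}x^T\Sigma^{-1}x$.

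{\rm(a)} We have $I_1=q$ and $I_2\ge q+\sigma_c^{-2}>q$.

{\rm(b)} Suppose in addition that $A$ is a convex body in $\R^N$, that $f$ is stationary on $\R^N$, and that the support of its spectral measure has nonempty interior. Suppose that $x\mapsto r(0,xe)$ is nonincreasing on $[0,\infty)$ for every $e$, and put
\[
\sigma^2=\max\big\{\Var\big(\partial_e^2f(0)\mid f(0)\big):\ \Var\partial_ef(0)=1\big\}.
\]
Then $\E\chi(\cE_u)>p(u)$ for all large $u$, and
\begin{equation}\label{exact}
\lim_{u\to\infty}\frac2{u^2}\log\big(\E\chi(\cE_u)-p(u)\big)=-\Big(q+\frac1{\sigma^2}\Big).
\end{equation}
\end{theorem}

The next theorem concerns \eqref{maxima}. It assumes neither stationarity nor constant variance. For $\mathbf t=(t_1,\dots,t_d)$, let $\Sigma(\mathbf t)$ be the covariance matrix of $(X_1(t_1),\dots,X_d(t_d))$, and let $q(\mathbf t)=\min_{x\ge\one}x^T\Sigma(\mathbf t)^{-1}x$.

\begin{theorem}\label{T4}
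Let $m=d$, $X^{(i)}=X_i$ and $K_i=[1,\infty)$. Suppose that the following hold at every minimizer $\mathbf t$ of $q$.
\begin{itemize}
\item[\rm(1)] All entries of $\Sigma(\mathbf t)^{-1}\one$ are positive.
\item[\rm(2)] For each $i$ and $s\ne t_i$, the variable $X_i(s)$ is not a linear combination of $X_1(t_1),\dots,X_d(t_d)$.
\item[\rm(3)] Each $t_i$ lies in the interior of $A_i$ or in an open face of codimension one.
\end{itemize}
Then $I_2>I_1=\min q$. Hence \eqref{valid} holds for the probability \eqref{maxima}, for some $c>0$.
\end{theorem}

When the covariance is not separable, the approximation to \eqref{conj} can lose its exponential accuracy.

\begin{corollary}\label{C5}
Let $m=1$ and $K=[1,\infty)^d$. Suppose that $\Sigma=\Cov X(t)$ does not depend on $t$, that all entries of $\beta=\Sigma^{-1}\one$ are positive, and that $\E[X_i(t)\nabla X_j(t)]=0$ for all $i,j,t$. Suppose also that $\Var\big(\beta^T(X(s)-X(t))\big)>0$ for $s\ne t$. Then $I_2>I_1$ if and only if all the matrices
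\[
\Lambda_i(t)=\sum_{j=1}^d\beta_j\,\E\big[\nabla X_i(t)\nabla X_j(t)^T\big],\qquad 1\le i\le d,\ t\in A,
\]
are positive definite. If $H$ is dense in $\B$, this condition is therefore necessary and sufficient for $\E|D_u|=O(e^{-cu^2}p(u))$ to hold for some $c>0$.
\end{corollary}

\begin{remark}
We comment on these results.
\begin{itemize}
\item For $d=1$, Theorem \ref{T3}(a) is the bound of \cite{TTA}. Part (b) shows that their exponent is attained, in every dimension $N$, for stationary fields with monotone covariance. For $d\ge2$ it shows that the relative error is $\exp(-u^2/(2\sigma^2)+o(u^2))$ whatever $d$ and $\Sigma$ are, and that the approximation is conservative at high levels.

\item If the coordinates are independent with unit variance, then $\Lambda_i(t)=\Cov\nabla X_i(t)$ is positive definite. So Corollary \ref{C5} also justifies the approximation for independent fields with different covariances, each satisfying \eqref{r}.

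\item If $A$ is an interval, then $D_u\ge0$, and Theorem \ref{T1}(b) gives the exact exponent of the signed error.

\item The condition in Corollary \ref{C5} can fail. Let $U$ and $V$ be independent smooth stationary Gaussian processes on an interval, with unit variance, spectral densities, $\Var U'=1$ and $\Var V'=\lambda$. Put $X_1=(\sqrt3\,U+V)/2$ and $X_2=-V$. Then $\beta=(2,2)^T$, $\Lambda_1=(3-\lambda)/2$ and $\Lambda_2=\lambda$. The space $H$ is dense in $\B$, by the argument in the proof of Lemma \ref{L5}. Thus \eqref{valid} holds for some $c>0$ when $\lambda<3$. When $\lambda\ge3$, we have instead $\E\chi(\cE_u)-p(u)=p(u)e^{o(u^2)}$.

\item Condition (1) of Theorem \ref{T4} says that no coordinate is redundant. It is automatic for $d=2$ and unit variances.
\end{itemize}
\end{remark}

We close the section with Mat\'ern fields. Let $f$ be isotropic with Mat\'ern covariance of smoothness $\nu>3$, and let $A$ be a rectangle or a ball. On a line, the spectral density of $f$ is proportional to $(\kappa^2+\xi^2)^{-\nu-1/2}$, whose kurtosis is $3(\nu-1)/(\nu-2)$. Hence $\sigma^2=(2\nu-1)/(\nu-2)$. Take $d$ independent copies, scaled so that $\Cov\nabla f$ is the identity. The formula of \cite{WF} reads
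\[
\E\chi(\cE_u)=\sum_{j=0}^NV_j(A)\,\rho^{(d)}_j(u),\qquad
\sum_{j\ge0}\frac{\sqrt\pi\,\rho^{(d)}_j(u)}{\Gamma(\frac{j+1}2)}z^j=\bigg(\sum_{j\ge0}\frac{\sqrt\pi\,\rho_j(u)}{\Gamma(\frac{j+1}2)}z^j\bigg)^d .
\]
Here $V_j$ are the intrinsic volumes, $\rho_0(u)=\P(f(0)\ge u)$, and $\rho_j(u)=(2\pi)^{-(j+1)/2}He_{j-1}(u)e^{-u^2/2}$ for $j\ge1$, where $He_n$ is the Hermite polynomial. Theorem \ref{T3} gives
\[
\P\Big(\max_{t\in A}\min_iX_i(t)\ge u\Big)=\sum_{j=0}^NV_j(A)\rho_j^{(d)}(u)-\exp\Big\{-\frac{u^2}2\Big(d+\frac{\nu-2}{2\nu-1}\Big)+o(u^2)\Big\}.
\]

Next consider \eqref{maxima} for the smooth $d$-variate analogue of the model of \cite{ZX}. Let $\E[X_i(s)X_j(t)]=r_{ij}(|s-t|)$, with $r_{ij}(x)<r_{ij}(0)$ for $x>0$. This includes the multivariate Mat\'ern fields of \cite{GKS} with positive cross correlations, marginal smoothness greater than $3$ and nonsingular spectral density matrix. Suppose that $\beta=(r_{ij}(0))^{-1}\one$ has positive entries, and let $A_1,\dots,A_d$ be rectangles with a common point. Corners are allowed here, and we check the criterion of Theorem \ref{T1} directly. If $h_i(t_i)\ge1$ for all $i$, then
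\[
\beta^T\one\le\sum_i\beta_ih_i(t_i)\le\|h\|\Big(\Var\sum_i\beta_iX_i(t_i)\Big)^{1/2}\le\|h\|\,(\beta^T\one)^{1/2}.
\]
By the case of equality, the dominating paths are $h_i=\sum_j\beta_jr_{ij}(|\cdot-t|)$ with $t\in\bigcap_iA_i$. Each $h_i$ is less than $1$ away from $t$, and has zero gradient and negative definite Hessian at $t$. So $h\notin\cU$, and \eqref{valid} holds for every $d$.

\section{Proofs of the main results}\label{S3}

We use two standard facts about Gaussian measures; see \cite{Ledoux}. First, closed balls of $H$ are compact in $\B$. Hence the infimum of $\|h\|$ over a closed subset of $\B$ is attained whenever it is finite. Second, for $F\subset\B$ closed and $O\subset\B$ open,
\begin{equation}\label{LDP}
\limsup_{u\to\infty}\frac2{u^2}\log\P(X\in uF)\le-\inf_{F\cap H}\|h\|^2,\qquad
\liminf_{u\to\infty}\frac2{u^2}\log\P(X\in uO)\ge-\inf_{O\cap H}\|h\|^2 .
\end{equation}

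A critical point $t$ is \emph{nondegenerate} if the following three conditions hold.
\begin{itemize}
\item The vectors $(\nabla\varphi_j(t),1)$ and $(\nabla y_p(t),0)$ of the active constraints are linearly independent. The multiplier is then unique.
\item The coefficients $w_j$ and $b_p$ of all active constraints are positive.
\item The Hessian of $L$ is nonsingular on the space of vectors orthogonal to all active $\nabla\varphi_j(t)$ and $\nabla y_p(t)$.
\end{itemize}
The number of positive eigenvalues of this restricted Hessian is the \emph{index} $\ind(t)$. A nondegenerate local maximum has index $0$. By the implicit function theorem, a nondegenerate critical point persists under $C^2$-small perturbations of $h$, keeps its index, and remains the only critical point in a fixed neighborhood.

The proof of Theorem \ref{T1} rests on four lemmas, which are proved in Section \ref{S4}.

\begin{lemma}\label{L1}
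The sets $\cC$ and $\cU$ are closed in $\B$. A limit of critical points of level at least $1$, along a convergent sequence in $\B$, is critical.
\end{lemma}

\begin{lemma}\label{L2}
Fix $u>0$ and a block. Almost surely, all critical points of $X^{(a)}$ are nondegenerate, none has level $u$, the set $\{t:X^{(a)}(t)\in uK_a\}$ is a compact manifold with corners, and
\begin{equation}\label{morse}
\chi\big(\{t:X^{(a)}(t)\in uK_a\}\big)=\sum_{t\text{ critical},\ \varphi(t)>u}(-1)^{\ind(t)} .
\end{equation}
The same is true if a deterministic $C^3$ function is added to $X$.
\end{lemma}

Let $\cN$ be the product over $a$ of the total number of critical points of $X^{(a)}$, at all positive levels. The next lemma says that weighting by $\cN$ does not change large deviation upper bounds.

\begin{lemma}\label{L3}
For every closed set $F\subset\B$,
\[
\limsup_{u\to\infty}\frac2{u^2}\log\E\big[\cN\,1_{\{X\in uF\}}\big]\le-\inf_{F\cap H}\|h\|^2 .
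\]
\end{lemma}

\begin{lemma}\label{L4}
Let $m=1$ and let $H$ be dense in $\B$. For every $h\in\cU\cap H$ and $\eta>0$, there is $g\in H$ with $\|g\|\le\|h\|+\eta$ which has exactly two critical points of level at least $1$. Both are nondegenerate and have level greater than $1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
We have $p(u)=\P(X\in u\cC)$. The set $\cC$ is closed, and its interior contains $(1+\eta)\cC$ for every $\eta>0$. So \eqref{LDP} gives the estimate for $p(u)$.

If $\cE_u$ is empty, then $D_u=0$. Suppose that $\cE_u\ne\emptyset$ and $X\notin u\cU$. Then each block has exactly one critical point of level at least $u$, namely the global maximum of $\varphi$. By \eqref{morse}, each factor in \eqref{Eu} has Euler characteristic $1$, and again $D_u=0$. If $X\in u\cU$, then $\cN\ge1$, and \eqref{morse} gives $|\chi(\cE_u)|\le\cN$. Thus, almost surely,
\begin{equation}\label{Dbound}
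|D_u|\le2\cN\,1_{\{X\in u\cU\}} .
\end{equation}
Lemmas \ref{L1} and \ref{L3} now give \eqref{upper}. Since $\cU$ is a closed subset of $\cC$, we have $I_2\ge I_1$, with equality exactly when $\cU$ contains a dominating path. Relation \eqref{valid} follows from $|\E\chi(\cE_u)-p(u)|\le\E|D_u|$.

For (b) we may assume $I_2<\infty$. Apply Lemma \ref{L4} to a minimizer of $I_2$. By Lemma \ref{L1} and the persistence of nondegenerate critical points, $g$ has an open neighborhood $O$ in which every path has exactly two critical points of level at least $1$. If $X\in uO$, then $\cE_u\ne\emptyset$, and \eqref{morse} gives $\chi(\cE_u)\in\{0,2\}$. Hence $\E|D_u|\ge\P(X\in uO)$. By \eqref{LDP},
\[
\liminf_{u\to\infty}\frac2{u^2}\log\E|D_u|\ge-\big(\sqrt{I_2}+\eta\big)^2 ,
\]
and $\eta>0$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $h\in H$ and $t\in A$ we have $\|h\|\ge|h(t)|$, with equality only for $h=h(t)r(t,\cdot)$. So the dominating paths are $h=x\,r(t,\cdot)$, where $t\in A$ and $x$ is a point of $K$ nearest to the origin. For $s\ne t$, \eqref{r} gives $|h(s)|<|x|$, and so $h(s)\notin K$. Near $t$, every active $\varphi_j$ equals $r(t,\cdot)$. Since $f$ has constant variance, this function has gradient $0$ and Hessian $-\Cov\nabla f(t)$ at $t$. Thus $b=0$ for every multiplier, and the Hessian of $L$ is negative definite by Assumption ii). Hence $h\notin\cU$.
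\end{proof}

For Theorem \ref{T3}(b) we need the extremal functions in \eqref{sigmac}. After a linear change of the parameter we may assume that $\Cov\nabla f$ is the identity. For a unit vector $e$, the variable $R_e(t)=\partial_e^2f(t)+f(t)$ is then independent of $f(t)$ and $\nabla f(t)$, and $\sigma^2=\max_e\Var R_e(t)$. Put
\[
\psi_{t,e}(s)=\sigma^{-2}\,\E\big[f(s)R_e(t)\big].
\]

\begin{lemma}\label{L5}
Under the assumptions of Theorem \ref{T3}(b), the space $H$ is dense in $\B$, and every admissible pair $(g,t)$ satisfies $\|g\|_r^2\ge1+\sigma^{-2}$. If equality holds, then $g<1$ on $A\setminus\{t\}$ and $g=r(t,\cdot)+\psi_{t,e}$ for a unit vector $e$ with $\Var R_e(t)=\sigma^2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T3}]
(a) For $h\in H$ and $t\in A$, the decomposition $h=h(t)r(t,\cdot)+\tilde h$ is orthogonal, and its first term has squared norm $h(t)^T\Sigma^{-1}h(t)$. This gives $I_1=q$.

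Let $h\in\cU\cap H$. There is a critical point $t$ of level at least $1$ which either is unstable or has level not exceeding that of some point $s\ne t$. Let $(w,b)$ be a multiplier at $t$, chosen to satisfy \eqref{unst} in the first case. Put $g=w^Th$. Then $g(t)=\varphi(t)\ge1$ and $g\ge\varphi$, so the pair $(g/g(t),t)$ is admissible. Also $\|w^T\tilde h\|_r^2\le(w^T\Sigma w)\|\tilde h\|^2$ and $w^T\Sigma w\le1$. Therefore
\begin{equation}\label{chain}
\|h\|^2=h(t)^T\Sigma^{-1}h(t)+\|\tilde h\|^2\ge q+\frac{\|g\|_r^2-g(t)^2}{w^T\Sigma w}\ge q+\sigma_c^{-2}.
\end{equation}
If $(g,t)$ is admissible, then $g$ lies in the set $\cU$ of the scalar problem. So $\sigma_c^{-2}>0$, by Theorem \ref{T2} with $d=1$.

(b) Let $x^*$ be the minimizer in the definition of $q$, and let $\Sigma_{\cdot i}$ be the $i$th column of $\Sigma$. Consider the paths
\begin{equation}\label{ext}
h=x^*\,r(t,\cdot)+\Sigma_{\cdot i}\,\psi_{t,e},\qquad\text{where }x_i^*=1,\ |e|=1,\ \Var R_e(t)=\sigma^2 .
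\end{equation}
At least one index $i$ has $x_i^*=1$. These paths satisfy $\|h\|^2=q+\sigma^{-2}$, $h(t)=x^*$, $\nabla h(t)=0$ and $\partial_e^2h_i(t)=0$. So $t$ is an unstable critical point of level $1$. Together with \eqref{chain} and Lemma \ref{L5}, this shows that $I_2=q+\sigma^{-2}$. By Theorem \ref{T1}(b),
\begin{equation}\label{abs}
\E|D_u|=\exp\big(-I_2u^2/2+o(u^2)\big).
\end{equation}
It remains to show that the negative part of $D_u$ is negligible.

Let $h$ be any minimizer of $I_2$. Equality holds throughout \eqref{chain}, with $\sigma$ in place of $\sigma_c$. Hence $h(t)=x^*$, $g(t)=1$ and $w^T\Sigma w=1$. The last equality forces $w$ to be a basis vector, say the $i$th. Then $g=h_i$ is extremal in Lemma \ref{L5}, and $\tilde h=\Sigma_{\cdot i}\tilde h_i$. Thus $h$ has the form \eqref{ext}, and $h_i<1$ on $A\setminus\{t\}$. For every unit vector $e'\perp e$ and every $j$,
\[
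\partial_{e'}^2h_j(t)=-x_j^*+\Sigma_{ji}\,\sigma^{-2}\,\E\big[R_{e'}(t)R_e(t)\big]<0 .
\]
Indeed, $x_j^*\ge1$ and $|\Sigma_{ji}|\le1$, while the Cauchy--Schwarz inequality is strict because density of $H$ makes $R_e(t)$ and $R_{e'}(t)$ linearly independent.

Consequently there are a ball $Q$ centered at $t$ and an open neighborhood $O_h$ of $h$ with the following property. For $k\in O_h$, the set $\{k\ge\one\}$ is contained in $Q\cap A$, and every coordinate of $k$ is concave on the slices of $Q\cap A$ orthogonal to $e$. So if $X\in uO_h$, the map $s\mapsto e^Ts$ on $\cE_u$ has convex fibers. By the Vietoris--Begle theorem, a continuous surjection of compact metric spaces with acyclic fibers induces an isomorphism in \v Cech cohomology. Since $\cE_u$ is a compact manifold with corners, its image is a finite union of compact intervals. Hence $\chi(\cE_u)$ is the number of these intervals, and $D_u\ge0$.

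Let $O$ be the union of the sets $O_h$ over all minimizers $h$. By \eqref{Dbound}, the negative part of $D_u$ is at most $2\cN1_{\{X\in u(\cU\setminus O)\}}$. The set $\cU\setminus O$ is closed and contains no minimizer, so the infimum of $\|h\|^2$ over it exceeds $I_2$. By Lemma \ref{L3} and \eqref{abs}, we obtain $\E D_u=(1+o(1))\E|D_u|$. This proves the positivity and \eqref{exact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
For fixed $\mathbf t$, the minimum of $\|h\|^2$ subject to $h_i(t_i)\ge1$ for all $i$ is $q(\mathbf t)$. So $I_1=\min q$. Let $h$ be a dominating path, and let $\mathbf t$ be any configuration with $h_i(t_i)\ge1$ for all $i$. Then $\mathbf t$ minimizes $q$. By (1), $\beta=\Sigma(\mathbf t)^{-1}\one$ is positive, and therefore
\begin{equation}\label{rep}
h_i(t_i)=1\ \text{ for all }i,\qquad \langle h,k\rangle=\sum_j\beta_jk_j(t_j)\ \text{ for all }k\in H .
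\end{equation}
Suppose that $h_i(s)\ge1$ for some $s\ne t_i$. Then \eqref{rep} also holds for the configuration in which $t_i$ is replaced by $s$, with another positive vector $\beta$. Comparing the two representations of $\langle h,k\rangle$ expresses $X_i(s)$ as a linear combination of the $X_j(t_j)$, contrary to (2). So $t_i$ is the only point at which $h_i\ge1$.

Suppose that $t_i$ is unstable for $h_i$, with direction $e$. By (3), after replacing $e$ by $-e$ if necessary, the point $t_i+xe$ lies in $A_i$ for small $x>0$, in the local coordinates. By \eqref{unst}, $h_i(t_i+xe)\ge1-o(x^2)$. Assumption ii) provides $k,k'\in H$ such that
\[
k_j(t_j)=0\ \text{ and }\ k'_j(t_j)=1_{\{j=i\}}\ \text{ for all }j,\qquad \partial_ek_i(t_i)=1 .
\]
Fix $0<\theta<\beta_i/\|k\|^2$ and put $h^x=h+\theta xk-\frac12\theta x^2k'$. Then $h_j^x(t_j)=1$ for $j\ne i$, and
\[
h^x_i(t_i+xe)\ge1+\tfrac12\theta x^2-o(x^2).
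\]
So $h^x\in\cC$ for small $x>0$. But by \eqref{rep},
\[
\|h^x\|^2=\|h\|^2-\theta\big(\beta_i-\theta\|k\|^2\big)x^2+O(x^3)<I_1 ,
\]
a contradiction. Hence $h\notin\cU$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C5}]
Since $\beta$ is positive, the dominating paths are $h(s)=\E[X(s)\,\beta^TX(t)]$, $t\in A$, and they satisfy $h(t)=\one$. If $h(s)\ge\one$, then $\beta^Th(s)\ge\beta^T\one=\Var(\beta^TX(t))$, which forces $s=t$. We have $\nabla h_i(t)=0$. Differentiating the identity $\E[X_j(t)\nabla X_i(t)]=0$ shows that the Hessian of $h_i$ at $t$ is $-\Lambda_i(t)$. So the multipliers at $t$ are all the pairs $(w,0)$ with $w$ a probability vector. Thus $t$ is unstable if and only if $\sum_iw_i\,e^T\Lambda_i(t)e\le0$ for some $w$ and some $e\ne0$. This happens exactly when some $\Lambda_i(t)$ is not positive definite. Theorem \ref{T1} completes the proof.
\end{proof}

\section{Proof of Lemmas}\label{S4}

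\begin{proof}[Proof of Lemma \ref{L1}]
The set $\cC$ is closed because the $A_a$ are compact and the $K_a$ are closed. Let $h^n\to h$ in $\B$. Let $t_n\to t$ be critical points of level at least $1$ in a fixed block, with multipliers $(w^n,b^n)$ and Lagrangians $L_n$. We work in one convex chart around $t$, in which $\varphi_j^n\to\varphi_j$ in $C^2$. By \eqref{KKT} the multipliers are bounded. Along a subsequence they converge to a multiplier $(w,b)$ for $h$ at $t$, so $t$ is critical. Note that a coefficient which is positive in the limit is positive for all large $n$.

If the $t_n$ are unstable, take unit directions $e_n$ in \eqref{unst} and pass to the limit. This shows that $t$ is unstable. If $h^n$ has two critical points of level at least $1$ with distinct limits, then $h$ has two such points.

It remains to consider critical points $s_n\ne t_n$ that both converge to $t$. We may assume that $\varphi^n(s_n)\ge\varphi^n(t_n)$ and $(s_n-t_n)/|s_n-t_n|\to e$. Every constraint active at $t_n$ satisfies
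\begin{equation}\label{mono}
\varphi^n_j(s_n)\ge\varphi^n_j(t_n),\qquad y_p(s_n)\ge y_p(t_n).
\end{equation}
Hence $L_n(s_n)\ge L_n(t_n)$. Since $\nabla L_n(t_n)=0$, Taylor's formula gives $\partial_e^2L(t)\ge0$. From \eqref{mono} we also get $\partial_e\varphi_j(t)\ge0$ when $w_j>0$, and $\partial_ey_p(t)\ge0$ when $b_p>0$. The weighted sum of these derivatives is $\partial_eL(t)=0$, so each of them vanishes. Thus $t$ is unstable.
\end{proof}

The next two proofs use the following results from \citet[Theorem 6.4, Propositions 6.5 and 6.11]{AW}. Let $G$ be a $C^2$ Gaussian field from an open subset of $\R^n$ to $\R^{n'}$, with each $G(z)$ nondegenerate. If $n'>n$, then $G$ almost surely has no zero. If $n'=n$, then almost surely all zeros are nonsingular. In the latter case, if $G$ is jointly Gaussian with $X$ and $\zeta\geq0$ is a bounded continuous function on $\B$, then
\begin{equation}\label{KR}
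\E\big[\zeta(X)\,\#\{z:G(z)=0\}\big]=\int\E\big[\zeta(X)\,|\det G'(z)|\ \big|\ G(z)=0\big]\,p_{G(z)}(0)\,dz ,
\end{equation}
where $p_{G(z)}$ is the density of $G(z)$. These statements extend to manifolds by using charts and local frames.

\begin{proof}[Proof of Lemma \ref{L2}]
We first write critical points as zeros of a Gaussian field. Fix an open face $S$ of $A$, of dimension $n$, and a nonempty set $J$ of indices $j$. By Assumption iii), the points $x\in K$ at which $P_j(x)=1$ exactly for $j\in J$ form a manifold of dimension $d-|J|$. The map $x\mapsto\theta=x/|x|$ embeds it in the unit sphere, since $x^T\nabla P_j(x)>0$ for $j\in J$. Let $Z_J$ be the set of pairs $(\theta,\xi)$ in which $\xi$ is a unit vector in the span of $\nabla P_j(x)$, $j\in J$. This is a manifold of dimension $d-1$. On $S\times Z_J$ define
\begin{equation}\label{G}
G(t,\theta,\xi)=\big(\Pi_\theta X(t),\ \nabla_S(\xi^TX)(t)\big),
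\end{equation}
where $\Pi_\theta$ is the projection onto $\theta^\perp$ and $\nabla_S$ is the gradient along $S$. There are $n+d-1$ equations and $n+d-1$ unknowns. The values of $G$ are nondegenerate by Assumption ii).

A critical point $t\in S$ with active set $J$ gives a zero of $G$, with $\theta=X(t)/|X(t)|$ and $\xi$ proportional to $\sum_jw_j\nabla\Phi_j(X(t))$. Near this zero, the equation $\Pi_\theta X(t)=0$ determines $\theta$ as a $C^3$ function of $t$. Eliminating $\theta$ turns $G=0$ into the Lagrange system
\[
\varphi_j(t)=\varphi_{j'}(t)\quad(j,j'\in J),\qquad \sum_{j\in J}w_j\nabla_S\varphi_j(t)=0,\qquad\sum_{j\in J}w_j=1 .
\]
The Jacobian of this system is a bordered Hessian. It is nonsingular exactly when the first and third conditions in the definition of nondegeneracy hold. So these conditions hold almost surely.

Each of the following events gives a zero of a nondegenerate Gaussian system with more equations than unknowns, and so has probability zero.
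\begin{itemize}
\item Some active $w_j$ vanishes. This restricts $(\theta,\xi)$ to a hypersurface of $Z_J$.
\item Some active $b_p$ vanishes. This adds the equation $\partial(\xi^TX)(t)/\partial y_p=0$.
\item The field $G$ has a zero with $X(t)=ux$. This adds the equation $\theta^TX(t)=u|x|$.
\item At some $t\in S$ with active set $J$, the vectors $(\nabla_S\varphi_j(t),1)$, $j\in J$, are linearly dependent. Then $G$ has a zero with $\xi$ proportional to $\sum_jc_j\nabla\Phi_j(x)$, where $\sum_jc_j=0$. By Euler's identity $\xi^T\theta=0$, which again restricts $(\theta,\xi)$ to a hypersurface.
\end{itemize}
The first two items complete the proof of nondegeneracy. The third shows that no critical point has level $u$ and that $\{\varphi\ge u\}$ is a manifold with corners. The fourth shows that
\[
M=\{(t,v):t\in A,\ 0<v\le\varphi(t)\}
\]
is a manifold with corners. None of these arguments uses that $X$ is centered.

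We now apply Morse theory on manifolds with corners; see \citet[Chapter 3]{JJT} or \citet[Chapter 9]{AT}. It states the following. Suppose that a $C^2$ function $v$ has a compact superlevel set $\{v\ge u\}$, and that its Karush--Kuhn--Tucker points in this set are nondegenerate and lie above level $u$. Then $\chi(\{v\ge u\})$ is the sum of $(-1)^{\ind}$ over these points. For the coordinate function $v$ on $M$, these points are $(t,\varphi(t))$ with $t$ critical, and the indices agree with ours. The set $\{v\ge u\}\subset M$ deformation retracts onto $\{\varphi\ge u\}\times\{u\}$. This proves \eqref{morse}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L3}]
Choose a pair $(S,J)$ in each block, and let $G$ now denote the product of the systems \eqref{G}, defined on $Z=\prod_a(S_a\times Z_{J_a})$. There are finitely many choices, and $\cN$ is at most the total number of zeros of these product systems. So it suffices to treat one of them. Let $n$ be the dimension of $Z$.

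Each $Z_J$ is a bounded semialgebraic manifold, and so has finite volume. Hence $Z$ has finite volume. Formula \eqref{G} makes sense on a compact set, namely for $t$ in the closed face and all pairs of unit vectors $(\theta,\xi)$, and it is nondegenerate there by Assumption ii). Working in orthonormal frames, we therefore have, for some constant $C$ and all $z\in Z$,
\begin{equation}\label{bounds}
p_{G(z)}(0)\le C,\qquad|\det G'(z)|\le C\,\|X\|_\B^n .
\end{equation}

Let $H_1$ be the unit ball of $H$, and fix $R\geq0$ with $R^2<\inf_{F\cap H}\|h\|^2$. (If the infimum is $0$, take $\zeta=1$ in \eqref{KR} and use the moment bound below.) The compact set $RH_1$ is disjoint from $F$, so their distance in $\B$ exceeds $2\varepsilon$ for some $\varepsilon>0$. Let $W_u$ be the set of paths within distance $\varepsilon u$ of $uRH_1$. Choose a continuous function $0\le\zeta\le1$ that equals $1$ on $uF$ and $0$ on $W_u$.

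Let $X^z$ have the law of $X$ given $G(z)=0$. It is a centered Gaussian field whose reproducing kernel space is a closed subspace of $H$. Also $X$ has the law of $X^z$ plus an independent centered Gaussian field. By Jensen's inequality, every moment of $\|X^z\|_\B$ is at most the corresponding moment of $\|X\|_\B$. In particular, by Markov's inequality, $\P(\|X^z\|_\B\le\varepsilon u)\ge1/2$ for all large $u$, uniformly in $z$. The Gaussian isoperimetric inequality (see \cite{Ledoux}) then gives
\[
\P(X^z\notin W_u)\le e^{-R^2u^2/2}.
\]
By \eqref{KR}, \eqref{bounds} and H\"older's inequality, for every $0<\delta<1$,
\[
\E\big[\#\{G=0\}\,1_{\{X\in uF\}}\big]\le C^2\,\mathrm{vol}(Z)\,\big(\E\|X\|_\B^{n/\delta}\big)^{\delta}\,e^{-(1-\delta)R^2u^2/2}.
\]
When $n=0$ the set $Z$ is finite and the same bound is immediate. Let $\delta\to0$, and let $R^2$ increase to the infimum.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L4}]
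Since $H$ is dense in $\B$, the $2$-jets at finitely many points can be prescribed arbitrarily by an element of $H$. All perturbations below can be made as small as we wish in $H$. After multiplying $h$ by a number slightly larger than $1$, we may assume that the critical points which place $h$ in $\cU$ have level greater than $1$.

\emph{Step 1: choice of a point and a multiplier.} Suppose first that $h$ has critical points $t\ne s$ with $\varphi(s)\ge\varphi(t)>1$. Add a small positive multiple of some $k\in H$ that has zero $2$-jet at $t$ and satisfies $k(s)=h(s)$. Then $t$ remains critical and $\varphi(s)>\varphi(t)$. The multipliers at $t$ form a compact polytope. Let $(w,b)$ be one of its vertices.

Otherwise $h$ has an unstable point $t$ with $\varphi(t)>1$, with some multiplier and direction $e$. The multipliers whose support is contained in the support of this one form a face of the polytope, and $\partial_e^2L(t)$ is linear on this face. So some vertex $(w,b)$ also satisfies \eqref{unst} with the same $e$.

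In both cases, since $(w,b)$ is a vertex, the vectors $(\nabla\varphi_j(t),1)$ with $w_j>0$ and $(\nabla y_p(t),0)$ with $b_p>0$ are linearly independent.

\emph{Step 2: a nondegenerate critical point which is not the maximum.} Choose $t'\in A$ close to $t$ such that $y_p(t')=0$ exactly when $b_p>0$. By Assumption iii), the $\Phi_j$ active at $t$ are part of a coordinate system near $h(t)$. Also, some finite-dimensional subspace of $H$ realizes all $2$-jets at $t$, and hence at all nearby points with uniformly bounded norm. So a small perturbation in $H$ lets us prescribe the $2$-jets at $t'$ of the $\varphi_j$ that were active at $t$, provided they are close to the old jets at $t$.

We prescribe the old jets, with two changes that depend on a small $\delta>0$. Each Hessian is increased by $\delta$ times the identity, and the value of $\varphi_j$ is increased by $\delta$ when $w_j=0$. Then $t'$ is critical, has level greater than $1$ and has multiplier $(w,b)$. Its active constraints are exactly those with positive coefficients. It is nondegenerate for all but finitely many $\delta$.

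The point $t'$ is not a global maximum. In the first case of Step 1 this is because $s$ has a higher level, and in the second because $\ind(t')\ge1$. These properties persist under small perturbations in $\B$. Thus every path near the perturbed $h$ has at least two critical points of level greater than $1$.

\emph{Step 3: exactly two critical points.} By Assumption ii) and compactness, $H$ has a finite-dimensional subspace whose standard Gaussian element $\Xi$ satisfies Assumptions i) and ii). Applying Lemma \ref{L2} to $h+\varepsilon\Xi$, we may assume that all critical points of $h$ are nondegenerate. Those of level at least $1/2$ form a closed discrete set, say $t_1,\dots,t_n$.

Choose $k\in H$ with $k(t_i)=c_ih(t_i)$, for distinct numbers $c_i$. By \eqref{KKT} and Euler's identity, the level of the $i$th critical point of $h+\varepsilon k$ has derivative $c_i\varphi(t_i)$ at $\varepsilon=0$. For small $\varepsilon>0$, the critical points of $h+\varepsilon k$ of level at least $1$ therefore have distinct levels $v_1>v_2>\cdots$, and $v_2>1$. Take $v>1$ slightly smaller than $v_2$, and put $g=(h+\varepsilon k)/v$.
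\end{proof}

\begin{proof}[Proof of Lemma \ref{L5}]
A continuous linear functional on $C^2(A)$ defines a compactly supported distribution on $\R^N$. If the functional annihilates the reproducing kernel space of $f$, the Fourier transform of this distribution vanishes on the support of the spectral measure. Being analytic, it vanishes identically, and so the functional is zero. Since $\Sigma$ is nonsingular, $H$ is dense in $\B$. In particular, distinct values and derivatives of $f$ of order at most two are linearly independent.

Let $(g,t)$ be admissible, and suppose first that $g(s)\ge1$ for some $s\ne t$. Write $s=t+xe$ with $|e|=1$, and put $\rho(x)=r(0,xe)$. Since $A$ is convex and $t$ is critical, $\partial_eg(t)\le0$. The variable
\[
f(s)-\rho(x)f(t)+\rho'(x)\,\partial_ef(t)
\]
is orthogonal to $f(t)$ and has variance $1-\rho(x)^2-\rho'(x)^2$. Because $\rho'\le0$, the corresponding linear functional of $g$ is at least $1-\rho(x)$. By Bessel's inequality,
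\[
\|g\|_r^2\ge1+\frac1{V(x)},\qquad\text{where }V=\frac{1-\rho^2-\rho'^2}{(1-\rho)^2}.
\]
The function $V$ is the one used by \cite{TTA} for monotone covariances; we need a strict form of their bound. Taylor's formula gives $V(0+)=\Var R_e(t)$, and
\[
V'=\frac{2\rho'}{(1-\rho)^3}\Big[(1-\rho)(1-\rho'')-\rho'^2\Big].
\]
The bracket is one quarter of the determinant of the covariance matrix of $f(xe)-f(0)$ and $\partial_ef(xe)+\partial_ef(0)$. So it is positive for $0<x\le|s-t|$. Also $\rho'\le0$, and $\rho'<0$ just to the right of $0$. Therefore $V(x)<V(0+)\le\sigma^2$, and $\|g\|_r^2>1+\sigma^{-2}$.

Suppose next that $t$ is unstable, with unit direction $e$. Since $\nabla L(t)=0$, the inequality $\partial_e^2L(t)\ge0$ also holds in Euclidean coordinates. In these coordinates, convexity of $A$ gives $\partial_e^2y_p(t)\le0$ whenever $e$ is tangent to the face $\{y_p=0\}$ at $t$. Hence $\partial_e^2g(t)\ge0$, that is, $\partial_e^2g(t)+g(t)\ge1$. As $R_e(t)$ is orthogonal to $f(t)$, Bessel's inequality gives
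\[
\|g\|_r^2\ge1+\frac1{\Var R_e(t)}\ge1+\sigma^{-2}.
\]
Equality requires $\Var R_e(t)=\sigma^2$ and $g=r(t,\cdot)+\psi_{t,e}$. By the strict inequality in the first case, it also requires $g<1$ on $A\setminus\{t\}$.
\end{proof}

\end{document}
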